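\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\mA}{\mathcal A}
\newcommand{\mK}{\mathcal K}
\newcommand{\mE}{\mathcal E}
\newcommand{\mJ}{\mathfrak J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\VMO}{\mathrm{VMO}}

\title{Equatorial Edge Currents for Rough Coriolis Parameters\\ and Arbitrary Jump Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
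\maketitle

\begin{abstract}
For a smooth Coriolis parameter $f$, the shallow water equations carry two net eastward modes along the equator. Bal and Yu showed that jumps of $f$ along finitely many parallels change this number. We compute the edge current when $f(x,y)$ is merely bounded and measurable near the equator. The current is defined precisely away from a set of frequencies determined by the quasi-geostrophic operator, and it equals the bulk prediction plus an index of that operator. The bulk-edge correspondence holds at frequencies above the distance from $f$ to VMO, and this threshold is sharp. When $f$ has jumps of variable size across finitely many separated curves, the count of Bal and Yu holds at every frequency at which the current is defined, with no regularity assumed on the curves. For uniformly $C^1$ curves, the excluded frequencies are exactly the half-jump values.
\end{abstract}

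\section{Introduction}\label{sec:intro}

The eastward Kelvin and Yanai waves \cite{Mat} were identified in \cite{DMV} as the interface modes of a topological insulator whose two phases are the hemispheres. Their number is predicted by a bulk invariant, but the prediction depends on the regularity of the Coriolis parameter. This paper determines that dependence.

\paragraph{Shallow water model.}
Let $D=-i\nabla$. The height $\eta$ and the velocity $(u,v)$ form a vector $\psi=(\eta,u,v)^t$, which solves $i\partial_t\psi=H\psi$ in $L^2(\Rm^2;\Cm^3)$ with
\begin{equation}\label{eq:H}
H=\begin{pmatrix}0&D_x&D_y\\ D_x&0&if\\ D_y&-if&0\end{pmatrix}.
\end{equation}
We denote by $\gamma$ and $S$ the matrices multiplying $D_x$ and $f$. The Coriolis parameter $f=f(x,y)$ is real and locally bounded. By cutoff and mollification, $H$ is essentially self-adjoint on $C_c^\infty$, with domain $\{\psi\in L^2:H\psi\in L^2\}$. Its propagation speed is at most $1$. Complex conjugation maps $H$ to $-H$, so we consider only positive frequencies.

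For constant $f$, the spectrum is $\{0\}\cup\{|E|\ge|f|\}$. The flat band at $0$ consists of the geostrophic states and makes $H$ non-elliptic.

\paragraph{Edge current.}
Let $P(x)$ and $\varphi(E)$ be smooth functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$, with $\varphi'$ supported in a gap of both bulks. The edge current is
\begin{equation}\label{eq:sigma}
\sigma_I=\Tr\, i[H,P]\varphi'(H),\qquad i[H,P]=P'(x)\gamma .
\end{equation}
We say that \emph{the current is defined} if this operator is trace-class, with a trace norm that stays bounded when $P$ is translated. If $f$ does not depend on $x$, this is just the trace-class property.

\paragraph{Bulk-edge correspondence (BEC) and earlier work.}
When $f$ is negative in the south and positive in the north, the BEC predicts $2\pi\sigma_I=2$ \cite{DMV,B22}. Bal and Yu \cite{BY} verified this for profiles $f(y)$ with bounded derivative and $f\to\pm\infty$ as $y\to\pm\infty$. They also allowed finitely many jumps, with $f$ constant on each side near every jump, and obtained
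\begin{equation}\label{eq:BY}
2\pi\sigma_I=2-\mJ_L(E)+\mJ_R(E).
\end{equation}
Here $\mJ_L(E)$ and $\mJ_R(E)$ count the upward and downward jumps of size larger than $2E$. Frazier and Bal \cite{FB} found an analogous formula for straight jumps in a cold plasma.

Bal \cite{B26} recently proved a bulk-interface correspondence for a large class of non-elliptic systems with smooth coefficients that are constant outside a strip. It covers \eqref{eq:H} with smooth $f(x,y)$. Related results on \eqref{eq:H}, its regularizations and its boundary conditions are in \cite{GJT,KS,RT}. To our knowledge, the current has not been computed for curved jumps, for jumps of variable size, or for profiles that are not piecewise Lipschitz.

\paragraph{Rough Coriolis parameters.}
Without translation invariance there are no spectral branches to count, and without smoothness the symbolic calculus does not apply. We show instead that the defect of the BEC is carried entirely by the compression of $H$ to geostrophic states. This compression is essentially the commutator of $f$ with the Beurling transform. For a jump across a curve it is a multiple of a difference of two projections, and a symmetry argument computes its index whatever the curve.

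Several ingredients come from elsewhere. The edge index we use is a version of the coarse index of \cite{LT}; see \cite{DZ} for curved interfaces in lattice models. Its identification with a trace follows \cite{KSB,B22}. The analysis of the Kelvin and Yanai modes adapts \cite{BY}, and a locality principle for smooth coefficients appears in \cite{B26}. The role of VMO comes from the theory of Jacobians and commutators \cite{CLMS,MV,Uch}. We also use the geometry of two projections \cite{Hal}, and ideas from the study of the Fredholm eigenvalues of a curve \cite{Ahl,BS}.

\paragraph{Outline.}
Section \ref{sec:main} states the results, section \ref{sec:proofs} proves them, and section \ref{sec:ex} gives examples.

\section{Main results}\label{sec:main}

A \emph{strip function} is a function in $L^\infty(\Rm^2)$ that tends to $0$ as $|y|\to\infty$, uniformly in $x$. We write $\BUC$ for the bounded uniformly continuous functions. Our standing assumption is the following.

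\medskip\noindent
{\bf (A)} \emph{We have $f=f_0+g$, where $g$ is a real strip function and $f_0$ is uniformly continuous. The difference $f_0(x,y)-f_0(0,y)$ is bounded, and $f_0\to f_\pm$ as $y\to\pm\infty$, uniformly in $x$, with $-\infty\le f_-<0<f_+\le\infty$.}

\medskip
We set $f_*=\min(|f_-|,f_+)$ and always take $\supp\varphi'\subset(0,f_*)$. When $f=f(y)$, we choose $f_0$ and $g$ independent of $x$.

With $\jD=(1-\Delta)^{1/2}$, define the bounded self-adjoint operator
\begin{equation}\label{eq:T}
T_g=i\jD^{-1}\big(\partial_y\,g\,\partial_x-\partial_x\,g\,\partial_y\big)\jD^{-1}\quad\text{on }L^2(\Rm^2).
\end{equation}
It generates the linear quasi-geostrophic equation $\partial_t(\Delta-1)a+g_ya_x-g_xa_y=0$.

Let $\one_j$ be the indicator of $\{j\le x<j+1\}$. An operator $A$ has \emph{finite propagation} if $\one_jA\one_l=0$ for $|j-l|$ large. Let $\mA$ be the norm closure of the bounded operators with finite propagation. Let $\mK$ be the closure of those that also satisfy $\sup_j\operatorname{rank}(\one_jA)<\infty$. Then $\mK$ is a closed ideal of the $C^*$-algebra $\mA$. We use the same letters for matrices of such operators.

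The set of \emph{singular frequencies} is
\[
\Sigma=\{E>0:\ T_g-E\text{ is not invertible in }\mA/\mK\}.
\]
For $E\in(0,\infty)\setminus\Sigma$, take $\varphi'$ supported close to $E$, let $P_0=\one_{x>0}$, and define the \emph{anomaly}
\[
\nu(E)=\text{Fredholm index of }P_0\,e^{2\pi i\varphi(T_g)}P_0\text{ on }\operatorname{Ran}P_0 .
\]
It is locally constant. By \eqref{eq:module} below, $\Sigma$ and $\nu$ do not depend on the splitting $f=f_0+g$.

\begin{theorem}[Edge current]\label{thm:main}
Assume (A).
\begin{itemize}
\item[(a)] If $\supp\varphi'$ lies in an interval $I\subset(0,f_*)\setminus\Sigma$, then the current is defined and
\[2\pi\sigma_I=2+\nu(E),\qquad E\in I.\]
\item[(b)] Conversely, if the current is defined, then $\varphi'$ vanishes on $\Sigma$.
\item[(c)] If $\tilde f$ satisfies (A) and equals $f$ on some slab $x_1<x<x_2$, then $\nu(E)=\tilde\nu(E)$ for all $E\notin\Sigma\cup\tilde\Sigma$.
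\end{itemize}
\end{theorem}

Recall that $\VMO$ consists of the BMO functions whose mean oscillation over discs of radius $r$ tends uniformly to $0$ with $r$. Let $d$ be the $L^\infty$ distance from $g$ to $\VMO\cap L^\infty$.

\begin{theorem}[BEC]\label{thm:BEC}
Assume (A). If $\supp\varphi'\subset(d,f_*)$, then the current is defined and $2\pi\sigma_I=2$. Moreover,
\[
d\le\tfrac12\lim_{r\to0}\ \sup_z\ \operatorname*{ess\,osc}_{B(z,r)}f .
\]
Conversely, if $\Sigma=\emptyset$, then $f$ is locally in $\VMO$. For a profile $f(y)$ with $f_*=\infty$, the current is defined for every $\varphi$ if and only if $f\in\VMO(\Rm)$, and the BEC then holds at all positive frequencies.
\end{theorem}

The threshold is sharp: for $f=y+h\sgn y$ with $h>0$, we have $d=h$, and $2\pi\sigma_I=1$ below $h$.

\medskip
We now consider jumps.

\medskip\noindent
{\bf (J)} \emph{We have $g=g_c+\sum_{j=1}^J2h_j\one_{\Omega_j}$, where $g_c$ and $h_j$ are real, uniformly continuous strip functions. Each $\Omega_j$ is the interior of its closure. The boundaries $\Gamma_j=\partial\Omega_j$ are connected and at positive distance from one another. For some $L$, each interface is either \emph{crossing}, meaning $\{y>L\}\subset\Omega_j\subset\{y>-L\}$, or \emph{confined}, meaning $\Omega_j\subset\{|y|<L\}$.}

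\medskip
Thus $h_j|_{\Gamma_j}$ is half the jump of $f$ on entering $\Omega_j$. The interface may be any simple curve running along the strip, with overhangs, corners, or fractal pieces. Let $\mE_j$ be the closure of $|h_j|(\Gamma_j)$, with $0$ removed. Let $\mJ_L(E)$ be the number of crossing interfaces on which $h_j>E$, and $\mJ_R(E)$ the number on which $h_j<-E$.

\begin{theorem}[BEC violation]\label{thm:jump}
Assume (A) and (J). Then $\bigcup_j\mE_j\subset\Sigma$, and $\nu(E)=\mJ_R(E)-\mJ_L(E)$ for every positive $E\notin\Sigma$. Hence, on every interval of $(0,f_*)$ on which the current is defined for all $\varphi$,
\[
2\pi\sigma_I=2-\mJ_L(E)+\mJ_R(E).
\]
\end{theorem}

The shape of the interfaces therefore affects only the set $\Sigma$. To locate it, suppose that $\Omega=\Phi(\{y>0\})$ for a bi-Lipschitz homeomorphism $\Phi$ of $\Rm^2$ with $\Phi-\mathrm{id}$ bounded. With $|\cdot|$ the Hilbert--Schmidt norm, put
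\[
\lambda(\Phi)=\lim_{\delta\to0}\ \operatorname*{ess\,inf}_{|y|<\delta}\frac{2\det D\Phi}{|D\Phi|^2}\in(0,1].
\]
Let $\lambda(\Omega)$ be the supremum of $\lambda(\Phi)$ over such maps. We call the interface \emph{uniformly $C^1$} if one of these maps has a uniformly continuous derivative.

\begin{theorem}[Singular frequencies]\label{thm:Sigma}
Assume (A) and (J), with every $\Omega_j$ of the above form. Then
\[
\Sigma\subset\bigcup_j\{sh:\ \lambda(\Omega_j)\le s\le1,\ h\in\mE_j\}.
\]
For a uniformly $C^1$ interface, $\lambda(\Omega_j)=1$. If all interfaces are uniformly $C^1$, then $\Sigma=\bigcup_j\mE_j$.
\end{theorem}

For the graph of a bounded function with Lipschitz constant $\ell$, a vertical shear gives $\lambda\ge2/(2+\ell^2)$.

Finally, for $f=f(y)$, let $\hat T_g(\xi)$ be the fibers of $T_g$ under Fourier transform in $x$. They are compact operators.

\begin{corollary}[Profiles $f(y)$]\label{cor:1d}
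Let $f=f(y)$ satisfy (A), and let $E>0$.
\begin{itemize}
\item[(a)] We have $E\notin\Sigma$ if and only if the spectrum of $\hat T_g(\xi)$ avoids a fixed neighborhood of $E$ for all large $|\xi|$. In that case $\nu(E)=n_+-n_-$, where $n_\pm$ is the number of negative eigenvalues of $-\partial_y^2+1+\xi^2+\xi g'/E$, defined as a form, for $\pm\xi$ large.
\item[(b)] If $f$ has one-sided limits at every point, put $h(y)=\frac12(f(y^+)-f(y^-))$. Then $\Sigma=\{|h(y)|:y\in\Rm\}\setminus\{0\}$ and
\[\nu(E)=\#\{y:h(y)<-E\}-\#\{y:h(y)>E\}.\]
\end{itemize}
\end{corollary}

Part (b) contains both theorems of \cite{BY}. It allows infinitely many jumps and requires no derivative of $f$.

Two things are not determined here. For interfaces that are not uniformly $C^1$, we only bound $\Sigma$, and for interfaces that are not bi-Lipschitz we do not exclude that $\Sigma$ contains all frequencies below the half-jumps. For a general measurable $g(x,y)$, the anomaly remains an index rather than an explicit count.

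\section{Derivation of the main results}\label{sec:proofs}

We write $A\equiv B$ when $A-B\in\mK$. The letter $\kappa$ denotes a smooth compactly supported function of $y$ with values in $[0,1]$. A bar over an operator denotes its complex conjugate. Inner products are linear in the first argument.

\paragraph{The algebra.}
We use three elementary facts.

(K1) An operator $A$ lies in $\mA$ if and only if $t\mapsto e^{-itx}Ae^{itx}$ is norm continuous. Its Fej\'er means then have finite propagation and converge to $A$. If in addition the singular values satisfy $\sup_js_n(\one_jA)\to0$ as $n\to\infty$, then $A\in\mK$. Indeed, this property passes to the Fej\'er means, and for these it suffices to truncate the singular value decomposition of each block $\one_jA\one_l$.

(K2) Let $w$ be a strip function. By (K1) and Rellich's theorem, $wA\in\mK$ whenever $A\in\mA$ is bounded from $L^2$ to $H^1$. If $m(D)$ is a Fourier multiplier with a symbol of order $0$ and $\theta\in C_b^\infty$, then $[m(D),\theta]$ has order $-1$. By density,
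\[w[m(D),\theta]\equiv0\equiv[m(D),\theta]w\qquad(\theta\in\BUC).\]
If $\theta\in\BUC$ is itself a strip function, then $[m(D),\theta]\equiv0$. To see this, approximate $\theta$ by $\kappa\cdot\kappa\theta$ and use the Leibniz rule.

(K3) For $k\in C([-\infty,\infty])$, we have $\|k(H+B)-k(H)\|\to0$ as $\|B\|\to0$, with $B$ self-adjoint. For resolvents this is the resolvent identity. For $\arctan$ it follows from
\begin{equation}\label{eq:arctan}
\arctan E=\frac12\int_1^\infty\big((E-is)^{-1}+(E+is)^{-1}\big)\,ds .
\end{equation}
These functions and the constants span a dense subspace. Since $e^{-itx}He^{itx}=H+t\gamma$, it follows that $k(H)\in\mA$.

\paragraph{The index.}
Let $e$ be a projection in $\mA/\mK$ and $F\in\mA$ a self-adjoint lift. Then $U=e^{2\pi iF}\in1+\mK$, so $[P_0,U]$ is compact. We let $\Ind e$ be the index of $P_0UP_0$ on $\operatorname{Ran}P_0$. This is the exponential map $K_0(\mA/\mK)\to K_1(\mK)$ \cite[Ch.~12]{RLL}, followed by a homomorphism to $\mathbb Z$.

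Hence $\Ind$ is additive on orthogonal projections, and it is invariant under homotopy and under Murray--von Neumann equivalence $\sim$. It vanishes on projections of $\mA$. Conjugating $U$ shows that
\begin{equation}\label{eq:odd}
\Ind\bar e=-\Ind e .
\end{equation}
By polar decomposition, $e_1\sim e_2$ as soon as some $z=e_2ze_1$ satisfies $z^*z\ge\delta e_1$ and $zz^*\ge\delta e_2$ with $\delta>0$.

Let $A$ be $H$ or $T_g$ with coefficients independent of $x$. Suppose that, in an open interval $I$, the spectrum of the fiber $\hat A(\xi)$ is discrete for all $\xi$ and empty for large $|\xi|$. For $k\in C_c(I)$, the symbol $k(\hat A(\xi))$ is continuous, compactly supported and of finite rank, so $k(A)\in\mK$. For $\supp\varphi'\subset I$, the operator $P_0UP_0$ is a Wiener--Hopf operator. By the Gohberg--Krein theorem \cite{GK}, its index is the winding number of $\det e^{2\pi i\varphi(\hat A(\xi))}$. Thus
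\begin{equation}\label{eq:SF}
\Ind\varphi(A)=\text{net number of upward crossings of a level in $I$ as $\xi$ increases.}
\end{equation}

\paragraph{The quasi-geostrophic operator.}
Let $H_1$ be the operator \eqref{eq:H} with $f=1$. The map $V=(1,-\partial_y,\partial_x)^t\jD^{-1}$ is an isometry onto $\ker H_1$. The projection $\Pi=VV^*$ satisfies $1-\Pi=H_1^2\jD^{-2}$. With $b=(D_x+iD_y)\jD^{-1}$, a direct computation gives, for all real $g\in L^\infty$,
\begin{equation}\label{eq:b}
T_g=V^*gSV=\tfrac12(b^*gb-bgb^*),\qquad b^*b=bb^*=1-\jD^{-2},\qquad\bar b=-b^* .
\end{equation}
In particular $\|T_g\|\le\|g\|_\infty$ and $\bar T_g=-T_g$, so the spectrum of $T_g$ in $\mA/\mK$ is symmetric about $0$. The associated form is
\begin{equation}\label{eq:form}
\omega_g(a,c):=(T_g\jD a,\jD c)=i\int g\,(a_y\bar c_x-a_x\bar c_y),\qquad a,c\in H^1 .
\end{equation}
For a strip function $g$ and $\theta\in\BUC$, (K2) and \eqref{eq:b} give
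\begin{equation}\label{eq:module}
\theta T_g\equiv T_{\theta g}\equiv T_g\theta,\qquad\text{and}\qquad T_g\equiv0\ \text{ if also }g\in\BUC .
\end{equation}

\paragraph{Continuous Coriolis parameters.}
Let $H_0$ be the operator \eqref{eq:H} with $f=f_0$.

\begin{lemma}\label{lem:H0}
(a) For $k\in C_0(\Rm)$ and a matrix-valued strip function $w$, we have $wk(H_0)\equiv k(0)w\Pi$.

(b) For $k\in C_c(0,f_*)$, we have $k(H_0)\in\mK$.

(c) $\Ind\varphi(H_0)=2$.
\end{lemma}

\begin{proof}
By (K3), all three statements pass to uniform limits in $f_0$. We may therefore assume that $f_0$ is Lipschitz, and that it equals $f_\pm$ for large $\pm y$ whenever $f_\pm$ is finite.

Introduce the potential vorticity $Q\psi=D_xv-D_yu+if_0\eta$. Direct computation gives
\[
QH_0\psi=-u\,\partial_xf_0-v\,\partial_yf_0,\qquad H_0^2+Q^*Q=-\Delta+f_0^2+B,
\]
where $B$ is a matrix multiplication operator with $|B|\le|\nabla f_0|$. By cutoff and mollification,
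\[
\|\nabla\psi\|^2+\|f_0\psi\|^2\le\|H_0\psi\|^2+\|Q\psi\|^2+C\|\psi\|^2
\]
whenever the right side is finite. Put $N=(1+H_0^2)^{-1}$ and $A=H_0N$. Both $H_0A$ and $QA$ are bounded. Hence
\begin{equation}\label{eq:smooth}
A:L^2\to H^1\quad\text{and}\quad f_0A:L^2\to L^2\quad\text{are bounded.}
\end{equation}

(a) It suffices to treat $w=\kappa$. The function $k(E)-k(0)/(1+E^2)$ is a uniform limit of functions $E(1+E^2)^{-1}k_1(E)$ with $k_1\in C_c(\Rm)$. So $\kappa k(H_0)\equiv k(0)\kappa N$ by \eqref{eq:smooth} and (K2). The operators
\begin{align*}
B_1&=H_1\kappa N=\kappa A+\big([H_0,\kappa]+(1-f_0)\kappa S\big)N,\\
B_2&=H_0\kappa\Pi=\big([H_0,\kappa]+(f_0-1)\kappa S\big)\Pi
\end{align*}
lie in $\mA$. They satisfy $B_i=\tilde\kappa B_i$ for a wider cutoff $\tilde\kappa$. By the adjoint of (K2),
\[
(1-\Pi)\kappa N=\jD^{-2}H_1\tilde\kappa B_1\equiv0,\qquad(1-N)\kappa\Pi=A\tilde\kappa B_2\equiv0 .
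\]
The first relation and the adjoint of the second give $\kappa N\equiv\Pi\kappa N\equiv\Pi\kappa\equiv\kappa\Pi$.

(b) We may take $k$ smooth. By (a), it suffices to show that $\|\one_{\pm y>R}\,k(H_0)\|\to0$ as $R\to\infty$. If $f_+=\infty$, this follows from \eqref{eq:smooth}. Otherwise, let $H_+$ have the constant parameter $f_+$, and let $\theta_R=\theta(y/R)$ with $\theta$ a smooth step rising from $0$ at $\frac12$ to $1$ at $1$. For large $R$, we have $H_+\theta_R-\theta_RH_0=O(1/R)$. Duhamel's formula gives $\theta_Rk(H_0)-k(H_+)\theta_R=O(1/R)$, and $k(H_+)=0$. The southern end is identical.

(c) By (b), $\varphi(H_0)$ is a projection modulo $\mK$ that does not depend on $\varphi$. The segment from $f_0$ to $f_0(0,\cdot)$ gives a norm continuous path of such projections. So we may assume $f_0=f_0(y)$. The estimates above, applied to the fibers $\hat H_0(\xi)$, show that their spectrum is discrete in $0<E<(\xi^2+f_*^2)^{1/2}$.

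As in \cite{BY}, let $\fa=\partial_y+f_0$ and $F(y)=\int_0^yf_0$. The kernel of $\fa$ is spanned by $e^{-F}$. Solving $\fa^*v=s$ from $+\infty$ for $y>0$, and from $-\infty$ for $y<0$, gives an integral kernel that decays exponentially in $|y-y'|$. Hence $\|\fa^*v\|\ge c\|v\|$ for some $c>0$. Fix a level $0<\alpha<\min(c/2,f_*)$. With $w_\pm=\eta\pm u$, the eigenvalue equation at $E>0$ reads
\[
(E-\xi)w_+=i\fa^*v,\qquad(E+\xi)w_-=-i\fa v,\qquad-i\fa w_++i\fa^*w_-=2Ev .
\]

If $E=\xi$, then $v=w_-=0$ and $w_+\in\ker\fa$. This is the Kelvin eigenvalue, which is simple.

If $E=-\xi$, then $v$ is a nonzero multiple of $e^{-F}$. The third equation has a solution $w_-$, necessarily unique, exactly when $E=\|\fa^*v\|/(2\|v\|)$. So a single branch meets the half-line $E=-\xi$, at a height at least $c/2>\alpha$. Its slope there is $(\gamma\psi,\psi)/\|\psi\|^2>-1$, since $v\ne0$.

If $E\ne\pm\xi$, then $v\ne0$ and
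\[
\frac{\|\fa^*v\|^2}{E-\xi}+\frac{\|\fa v\|^2}{E+\xi}=2E\|v\|^2 .
\]
For $E=\alpha$ and $|\xi|<\alpha$ this would force $c<2\alpha$, so there is no such eigenvalue. For $E<|\xi|$, the identity and $\|\fa^*v\|^2-\|\fa v\|^2=2(f_0'v,v)$ give $E|\xi|\le\|f_0'\|_\infty$.

Now count the eigenvalues in $(\alpha,|\xi|)$. The count is zero for $|\xi|$ large and for $|\xi|$ slightly above $\alpha$. On $\xi<-\alpha$, one eigenvalue leaves through $E=-\xi$, so the net flow across $\alpha$ is $1$. On $\xi>\alpha$, nothing crosses the simple Kelvin branch, so the net flow is $0$. The Kelvin branch itself contributes $1$. We conclude by \eqref{eq:SF}.
\end{proof}

\paragraph{Reduction to geostrophic states.}

\begin{lemma}\label{lem:red}
For $k\in C([-\infty,\infty])$, we have $k(H)\equiv k(H_0)+V\big(k(T_g)-k(0)\big)V^*$.
\end{lemma}

\begin{proof}
Let $G=gS$ and $T=\Pi G\Pi=VT_gV^*$. Let $R$ and $R_0$ be the resolvents of $H$ and $H_0$ at $z\notin\Rm$. Lemma \ref{lem:H0}(a) gives $GR_0\equiv-G\Pi/z$ and $R_0G\equiv-\Pi G/z$. The operator $1+GR_0$ has the inverse $1-GR\in\mA$. Since $T(1-G\Pi/z)=(1-T/z)T$, we obtain in $\mA/\mK$
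\begin{align*}
R-R_0=-R_0GR_0(1+GR_0)^{-1}&=-z^{-2}T(1-G\Pi/z)^{-1}\\
&=-z^{-2}(1-T/z)^{-1}T=(T-z)^{-1}+z^{-1}.
\end{align*}
This is the claim for $k(E)=(E-z)^{-1}$. At $z=\pm is$, both sides are $O(s^{-2})$ in norm, so \eqref{eq:arctan} gives the claim for $\arctan$. The general case follows by density.
\end{proof}

\paragraph{Trace and index.}

\begin{lemma}\label{lem:trace}
Suppose that $k(H)\in\mK$ for all $k\in C_c(I)$, where $I$ is an open interval containing $\supp\varphi'$. Then the current is defined and $2\pi\sigma_I=\Ind\varphi(H)$.
\end{lemma}

\begin{proof}
Let $k\in C_c^\infty(I)$. Finite propagation speed and Fourier inversion give $\|\one_jk(H)\one_l\|\le C_n\langle j-l\rangle^{-n}$ for all $n$. Take $k_1\in C_c^\infty(I)$ equal to $1$ on $\supp k$. Choose $A$ with finite propagation and uniformly bounded block ranks such that $\|k_1(H)-A\|<\frac12$. Then $k(H)=(1-k_1(H)+A)^{-1}Ak(H)$, so the trace norms satisfy
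\[
\|k(H)\one_l\|_1\le2\sum_j\|A\one_j\|_1\,\|\one_jk(H)\one_l\|\le C
\]
uniformly in $l$. In particular, the current is defined.

Next write $\one_jk(H)\one_l=\sum_m\one_jk(H)\one_m\,\one_mk_1(H)\one_l$. In each term, estimate the factor with the more distant indices in operator norm and the other factor in trace norm. This gives $\|\one_jk(H)\one_l\|_1\le C_n\langle j-l\rangle^{-n}$. Hence $[k(H),P]$ and $[k(H),P_0]$ are trace-class.

Let $U=e^{2\pi i\varphi(H)}=1+W(H)$, with $W\in C_c^\infty(I)$. By \cite{ASS}, the index of $P_0UP_0$ equals $\Tr U^*[U,P_0]$ when the commutator is trace-class. Since $P-P_0$ has compact support in $x$, cyclicity of the trace lets us replace $P_0$ by $P$.

Duhamel's formula for $[e^{itH},P]$ and cyclicity give, for $k,k_2\in C_c^\infty(I)$,
\[
\Tr k_2(H)[k(H),P]=\Tr\,[H,P](k'k_2)(H).
\]
Writing $k=kk_1$ and using the Leibniz rule shows that this also holds for $k_2=1$. Therefore
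\[
\Tr U^*[U,P]=\Tr\,[H,P]\big((1+\overline W)W'\big)(H)=2\pi i\Tr\,[H,P]\varphi'(H)=2\pi\sigma_I .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We may take $I$ open. By Lemmas \ref{lem:H0}(b) and \ref{lem:red}, $k(H)\equiv Vk(T_g)V^*\equiv0$ for $k\in C_c(I)$. Moreover,
\[\varphi(H)\equiv\varphi(H_0)+V\varphi(T_g)V^*.\]
All three terms are projections modulo $\mK$, so the two on the right are orthogonal. Their indices are $2$ and $\nu(E)$. Lemma \ref{lem:trace} concludes the proof.

(b) Each $\one_j$ is a sum of a fixed number of bounded multiples of translates of $P'$. Hence $\sup_j\|\one_j\gamma\varphi'(H)\|_1<\infty$, and $\gamma\varphi'(H)\in\mK$ by (K1). Thus $\gamma Z\equiv0$ for $Z=V\varphi'(T_g)V^*$. Since $S=\gamma^2S+S\gamma^2$, we get
\[
0\equiv Z\,gS\,Z=V\varphi'(T_g)T_g\varphi'(T_g)V^*.
\]
So $E\varphi'(E)^2$ vanishes on $\Sigma$.

(c) After adding a uniformly continuous strip function to $\tilde g$ and shrinking the slab, we may assume that $g=\tilde g$ on it. Let $g_1$ equal $g$ for $x<x_2$ and $\tilde g$ for $x>x_1$. Choose smooth functions $\theta_\pm(x)$ with $\theta_-^2+\theta_+^2=1$, supported in $x<x_2$ and $x>x_1$ respectively. By \eqref{eq:module}, $\theta_-T_{g_1}\equiv\theta_-T_g$ and $\theta_+T_{g_1}\equiv\theta_+T_{\tilde g}$. Polynomial approximation then gives, for continuous $k$,
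\[
k(T_{g_1})\equiv\theta_-k(T_g)\theta_-+\theta_+k(T_{\tilde g})\theta_+ .
\]
So $E$ is not singular for $g_1$, and the right side with $k=\varphi$ is a lift $F_1$ of $\varphi(T_{g_1})$.

The operators $A\in\mA$ with $\|\one_{x>R}A\|\to0$ as $R\to\infty$ form a closed ideal. It contains $F_1-\varphi(T_{\tilde g})$, hence also $e^{2\pi iF_1}-e^{2\pi i\varphi(T_{\tilde g})}$. This last operator lies in $\mK$ as well, so its product with $P_0$ is compact. Thus $g_1$ and $\tilde g$ have the same anomaly at $E$. Replacing $P_0$ by $1-P_0$ reverses the sign of all indices, and the same argument shows that $g_1$ and $g$ have the same anomaly.
\end{proof}

\paragraph{Vanishing mean oscillation.}

\begin{proof}[Proof of Theorem \ref{thm:BEC}]
The Jacobian estimate of \cite{CLMS}, together with Hardy--BMO duality, states that $|\omega_w(a,c)|\le C\|w\|_{\rm BMO}\|\nabla a\|\|\nabla c\|$. Mollifications of a $\VMO$ function converge to it in BMO \cite{Sar}. By \eqref{eq:module}, $T_w\equiv0$ for every strip function $w\in\VMO$.

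For $w\in\VMO\cap L^\infty$, the product $\kappa w$ is such a strip function, and $g-\kappa w=\kappa(g-w)+(1-\kappa)g$. Taking $\kappa=1$ on a large interval shows that $T_g$ has norm at most $d$ in $\mA/\mK$. So $\Sigma\subset(0,d]$ and $\nu=0$ on $(d,\infty)$, and Theorem \ref{thm:main}(a) applies.

To bound $d$, take a uniform partition of unity by small discs. On each disc, replace $g$ by the midpoint of the smallest interval containing its essential range there. The resulting function is in $\BUC$, and its distance to $g$ is at most half the largest oscillation of $g$ on these discs. As the radius tends to $0$, the oscillations of $f$ and $g$ have the same limit.

Conversely, let $\Sigma=\emptyset$. By symmetry of the spectrum, $T_g\in\mK$. Let $B_n$ be discs with bounded centers $(x_n,y_n)$ and radii $r_n\to0$. Let $a_n,c_n\in H^1_0(2B_n)$ have bounded gradients in $L^2$, and let $\theta\in C_c^\infty$ equal $1$ on all the discs $2B_n$. Then $\jD a_n\rightharpoonup0$ and $(1-\theta)\jD a_n=[\jD,\theta]a_n\to0$. Since $T_g\theta$ is compact, $\omega_g(a_n,c_n)\to0$.

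Choose $c_n$ equal on $B_n$ to $(x-x_n)/r_n$, and then to $(y-y_n)/r_n$. We obtain $\int g\,\nabla a_n=o(r_n)$ for every sequence $a_n\in H_0^1(B_n)$ with bounded gradients. By Bogovskii's theorem \cite[\S III.3]{Gal}, each $\rho\in L^2(B_n)$ of mean zero is the divergence of a field in $H^1_0(B_n)$ whose gradient has norm at most $C\|\rho\|$. The constant is independent of $n$ by scaling. Taking $\rho$ to be $g$ minus its mean, normalized in $L^2(B_n)$, gives
\[\|g-\operatorname{mean}_{B_n}g\|_{L^2(B_n)}=o(r_n).\]
So $g$, and hence $f$, is locally in $\VMO$.

If $g=g(y)$, then local $\VMO$ implies $\VMO$, because $g\to0$ at infinity. The last assertion now follows from Theorem \ref{thm:main}(b).
\end{proof}

\paragraph{A single interface.}
For a measurable set $\Omega$ whose boundary lies in a strip, put
\[X_\Omega=2T_{\one_\Omega}=b^*\one_\Omega b-b\one_\Omega b^*,\qquad\|X_\Omega\|\le1 .\]
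Let $\kappa=1$ near that strip. Then $w=(1-\kappa)\one_\Omega$ is a smooth function of $y$ with compactly supported derivative, so $T_w=i\jD^{-1}w'\partial_x\jD^{-1}\equiv0$. Hence $X_\Omega\equiv2T_{\kappa\one_\Omega}$. If $\theta\in\BUC$ vanishes on $\partial\Omega$, then $\theta\one_\Omega\in\BUC$. By \eqref{eq:module}, for $\theta\in\BUC$,
\begin{equation}\label{eq:X}
\theta X_\Omega\equiv X_\Omega\theta,\qquad\text{and}\qquad\theta X_\Omega\equiv0\ \text{ if }\theta=0\text{ on }\partial\Omega .
\end{equation}
Likewise, $T_{2h\one_\Omega}\equiv hX_\Omega$ for a strip function $h\in\BUC$.

For $X_0=X_{\{y>0\}}$, formula \eqref{eq:form} shows that the fiber is given by the form $-2\xi|a(0)|^2$, relative to $\|a'\|^2+(1+\xi^2)\|a\|^2$. It has rank at most one, with eigenvalue $-\xi/\sqrt{1+\xi^2}$. By \eqref{eq:SF},
\begin{equation}\label{eq:line}
\text{in $\mA/\mK$, $X_0$ has spectrum in $\{-1,0,1\}$, and its projection at $1$ has index $-1$.}
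\end{equation}

The next lemma is the reason why the shape of an interface does not matter.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\Omega$ be any measurable subset of a strip, and let $h\in\BUC$ with $\inf h>E>0$. If $hX_\Omega-E$ is invertible in $\mA/\mK$, then the spectral projection $e_+$ of $hX_\Omega$ on $(E,\infty)$ has index $0$.
\end{lemma}

\begin{proof}
We work in $\mA/\mK$. Let $\chi=\one_\Omega$, $p=b^*\chi b$ and $q=b\chi b^*$. Since $\chi\jD^{-2}\in\mK$, the element $\chi b$ is a partial isometry from $p$ to $\chi$. So $p$ is a projection with $\Ind p=\Ind\chi=0$. By \eqref{eq:b}, $q=\bar p$.

Put $X=X_\Omega=p-q$. Then $X^2$ commutes with $p$ and $q$, and
\begin{equation}\label{eq:pq}
pXp=p-pqp=pX^2,\qquad q-qpq=qX^2 .
\end{equation}
The function $c=E/h$ commutes with $p$ and $q$ by (K2), and $\delta\le c\le1-\delta$ for some $\delta>0$. The element $X-c$ is invertible. By complex conjugation, so is $X+c$.

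The projection $e_+$ is the positive spectral projection of $X-c$. Let $e_-$ be the negative spectral projection of $X+c$. Then $r=e_++e_-$ is the positive spectral projection of $X^2-c^2$. It commutes with $p$ and $q$, and $\bar r=r$.

We first show that $e_+\sim pr$, using $z=pe_+=pre_+$. Since $X\le p$,
\[z^*z=e_+pe_+\ge e_+Xe_+\ge\delta e_+ .\]
Since $e_+\ge e_+X\ge rX$, formula \eqref{eq:pq} gives
\[zz^*=pe_+p\ge r\,pXp=prX^2\ge\delta^2pr .\]

Next let $r'=1-r$, so that $(1-X^2)r'\ge\delta r'$. For $z=qpr'$, formula \eqref{eq:pq} gives $z^*z\ge\delta pr'$ and $zz^*\ge\delta qr'$. Thus $pr'\sim qr'=\overline{pr'}$. By \eqref{eq:odd}, $\Ind pr'=-\Ind pr'$, so this index vanishes. Finally,
\[\Ind e_+=\Ind pr=\Ind p-\Ind pr'=0.\qedhere\]
\end{proof}

The following lemma will show that half-jump values are always singular.

\begin{lemma}\label{lem:bott}
Let $O$ be an open disc containing a disc $O_0\subset\Omega$ and a disc $O_1$ disjoint from $\Omega$. There is no $\rho<1$ such that $\theta k(X_\Omega)$ is compact for all $\theta\in C_c(O)$ and all continuous $k$ vanishing on $[-\rho,\rho]$.
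\end{lemma}

\begin{proof}
Suppose that such a $\rho$ exists. Let $\mathcal D$ be the $C^*$-algebra of operators that commute with $C_c(\Rm^2)$ modulo compact operators. Let $\mathcal N$ be the ideal of those $A\in\mathcal D$ for which $\theta A$ is compact for all $\theta\in C_c(O)$.

In $\mathcal D/\mathcal N$, the element $b$ is unitary. With $\chi=\one_\Omega$, the projections $p=b^*\chi b$ and $q=b\chi b^*$ satisfy $\|p-q\|\le\rho$. By \eqref{eq:pq}, $pqp\ge(1-\rho^2)p$ and $qpq\ge(1-\rho^2)q$. Since $\chi b^2\chi=b\,pq\,b$, the operator $Y=\chi b^2\chi+1-\chi$ has an inverse $Y'\in\mathcal D$ modulo $\mathcal N$.

Let $\beta$ be a Bott projector. This is a smooth map of degree one from $\Rm^2\cup\{\infty\}$ to the rank one projections on $\Cm^2$, equal to a constant $\beta_\infty$ outside a small closed disc in $O$. Define
\[
Z=1+(\beta-\beta_\infty)(Y-1)\big(1+\beta_\infty(Y'-1)\big).
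\]
Modulo $\mathcal N$, this is the product of the invertible elements $1+\beta(Y-1)$ and $1+\beta_\infty(Y'-1)$. Let $Z'$ be an inverse of $Z$ modulo $\mathcal N$, and let $\theta\in C_c(O)$ equal $1$ on the small disc. Then $1+\theta(Z'-1)$ inverts $Z$ modulo compact operators. So $Z$ is Fredholm, and its index does not change when $\beta$ is translated within $O$.

When the small disc lies in $O_1$, the operator $Z-1$ is compact and the index is $0$. When it lies in $O_0$, we may replace $Y$ by $b^2$ and $Y'$ by $b^{*2}$. The index is then the pairing of the Bott class with twice the class of the Cauchy--Riemann operator, whose principal symbol has the same phase as that of $b$. The Cauchy--Riemann class pairs with the Bott class to $\pm1$ \cite{At}. So the index is $\pm2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
Write $X_j=X_{\Omega_j}$. We have $T_g\equiv\sum_jh_jX_j$. Applying \eqref{eq:X} with $\theta=1$ on $\Gamma_i$ and $\theta=0$ on $\Gamma_j$ gives $X_iX_j\equiv0$ for $i\ne j$. So $\Sigma$ is the union of the positive spectra of the $h_jX_j$ in $\mA/\mK$, and $\nu=\sum_j\nu_j$, where $\nu_j$ is the index of the projection of $h_jX_j$ on $(E,\infty)$.

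Let $z_0\in\Gamma_j$ with $h_0=h_j(z_0)\ne0$, and suppose that $|h_0|\notin\Sigma$. Then neither $(h_0,1)$ nor $(h_0,-1)$ lies in the joint spectrum of the commuting pair $(h_j,X_j)$. So there are $\rho<1$ and a continuous function $F$, equal to $1$ near $h_0$, such that $F(h_j)k(X_j)\equiv0$ for all $k$ vanishing on $[-\rho,\rho]$. Since $\Omega_j$ is the interior of its closure, every disc centered at $z_0$ contains discs on both sides of $\Gamma_j$. This contradicts Lemma \ref{lem:bott}. As $\Sigma$ is closed in $(0,\infty)$, we obtain $\mE_j\subset\Sigma$.

Now let $E\notin\Sigma$. Because $\Gamma_j$ is connected, one of three cases occurs. In each, \eqref{eq:X} allows us to modify $h_j$ away from $\Gamma_j$.

If $\sup_{\Gamma_j}|h_j|<E$, we truncate $h_j$ to obtain $\|h_jX_j\|<E$. Thus $\nu_j=0$.

If $m=\inf_{\Gamma_j}h_j>E$, we replace $h_j$ by $h=m+\kappa\,(h_j-m)_+$, where $\kappa=1$ on $[-L,L]$ and $\supp\kappa\subset(-L-1,L+1)$. For a confined interface, Lemma \ref{lem:cancel} gives $\nu_j=0$. For a crossing interface, let $\Omega'=\Omega_j\cap\{y<L+1\}$. Then
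\[
hX_{\Omega'}\equiv h_jX_j-mX_{\{y>L+1\}},
\]
and the product of the two terms on the right is zero modulo $\mK$. By \eqref{eq:line} and \eqref{eq:odd}, $E$ is not in the spectrum of $-mX_{\{y>L+1\}}$, and the projection of that element on $(E,\infty)$ has index $+1$. Lemma \ref{lem:cancel} applied to $\Omega'$ gives $\nu_j+1=0$.

If $\sup_{\Gamma_j}h_j<-E$, then $h_jX_j$ is the complex conjugate of $(-h_j)X_j$. By \eqref{eq:odd}, $\nu_j=1$ for a crossing interface and $\nu_j=0$ for a confined one.

Summing over $j$ gives $\nu=\mJ_R-\mJ_L$. The formula for the current follows from Theorem \ref{thm:main}(a) and (b).
\end{proof}

\paragraph{Lipschitz and $C^1$ interfaces.}

\begin{proof}[Proof of Theorem \ref{thm:Sigma}]
Let $\Omega=\Phi(\{y>0\})$. Since $\Phi-\mathrm{id}$ is bounded, $\Phi$ preserves orientation. Define $C$ on $L^2$ by $C\jD a=\jD(a\circ\Phi)$. By the chain rule, $VC=\mathcal WV$, where $\mathcal W$ is composition with $\Phi$ followed by multiplication by a bounded matrix. Since $\mathcal W$ has finite propagation, $C=V^*\mathcal WV\in\mA$. Similarly, $C^{-1}\in\mA$.

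A change of variables in \eqref{eq:form} gives $X_\Omega=C^*X_0C$. Therefore
\[X_\Omega-s=C^*(X_0-sB)C,\qquad B=(C^{-1})^*C^{-1}\ge\delta>0 .\]
The form of $B$ is
\[
(B\jD a,\jD a)=\int\det D\Phi\,|a|^2+M\nabla a\cdot\nabla\bar a,\qquad M=(\det D\Phi)\,D\Phi^{-1}D\Phi^{-t}.
\]
Here $M$ is real symmetric, with $\tau:=\frac12\operatorname{tr}M=|D\Phi|^2/(2\det D\Phi)$. Expressing $\nabla a$ in terms of $a_x\pm ia_y$ yields, for a bounded function $\mu$,
\[
B=\jD^{-1}(\det D\Phi)\jD^{-1}+\tfrac12(b^*\tau b+b\tau b^*)+b\mu b+b^*\bar\mu b^* .
\]

In $\mA/\mK$, let $e$ be the spectral projection of $X_0$ at $1$, and let $\chi=\one_{y>0}$. By \eqref{eq:X}, $\kappa e=e$ whenever $\kappa(0)=1$. So $\jD^{-1}e=0$, $\kappa be=be$ and $\kappa b^*e=b^*e$.

From $e=e(b^*\chi b-b\chi b^*)e$ and $\|b\|\le1$, we deduce $\chi b^*e=0$ and $(1-\chi)be=0$. Hence $e\,b\mu b\,e=(b^*e)^*\mu(be)=0$. Shrinking the support of $\kappa$ now gives
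\[
eBe=\tfrac12e(b^*\kappa^2\tau b+b\kappa^2\tau b^*)e\le\lambda(\Phi)^{-1}e .
\]
For $0<s<\lambda(\Phi)$, the compression of $X_0-sB$ by $e$ is thus strictly positive. By \eqref{eq:line}, its compression by $1-e$ is at most $-s\delta(1-e)$. A Schur complement shows that $X_0-sB$ is invertible. By symmetry, the nonzero spectrum of $X_\Omega$ lies in $\{\lambda(\Omega)\le|s|\le1\}$.

By \eqref{eq:X}, $F(h_j)X_j\equiv0$ for every continuous $F$ vanishing on $h_j(\Gamma_j)$. So each point $(h,s)$ of the joint spectrum of $(h_j,X_j)$ with $s\ne0$ has $h$ in the closure of $h_j(\Gamma_j)$. This proves the inclusion for $\Sigma$.

Suppose finally that $D\Phi$ is uniformly continuous. Let $A(x)=D\Phi(x,0)$, and let $\mathsf R$ be the rotation by $\pi/2$. Set $(\alpha_1,\alpha_2)^t=A^{-1}\mathsf RA\,(1,0)^t$. Then $\alpha_1,\alpha_2\in\BUC(\Rm)$, $\inf\alpha_2>0$, and $A\left(\begin{smallmatrix}1&\alpha_1\\0&\alpha_2\end{smallmatrix}\right)$ is conformal. Replace $\alpha_1$ and $\alpha_2$ by uniformly close functions in $C_b^\infty$, and define
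\[
\Psi_1=\big(x+\varepsilon\alpha_1(x)\tanh(y/\varepsilon),\,y\big),\qquad
\Psi_2=\big(x,\,y+\varepsilon(\alpha_2(x)-1)\tanh(y/\varepsilon)\big).
\]
For small $\varepsilon$, both maps are bi-Lipschitz, have bounded displacement and uniformly continuous derivative, and preserve $\{y>0\}$. On $y=0$, the derivative of $\Psi_2\circ\Psi_1$ is $\left(\begin{smallmatrix}1&\alpha_1\\0&\alpha_2\end{smallmatrix}\right)$. Hence $\lambda(\Phi\circ\Psi_2\circ\Psi_1)$ is arbitrarily close to $1$, and $\lambda(\Omega)=1$. The equality $\Sigma=\bigcup_j\mE_j$ then follows from Theorem \ref{thm:jump}.
\end{proof}

\paragraph{Translation-invariant profiles.}

\begin{proof}[Proof of Corollary \ref{cor:1d}]
(a) The fibers are compact because $g\to0$ at infinity, and $\xi\mapsto\hat T_g(\xi)$ is uniformly continuous by (K1). If their spectrum avoids a neighborhood of $E$ for large $|\xi|$, then $E\notin\Sigma$ and \eqref{eq:SF} applies. It gives $\nu=n_+-n_-$, where $n_\pm$ counts the eigenvalues of $\hat T_g(\xi)$ above $E$ for $\pm\xi$ large. By \eqref{eq:form} and the min-max principle, this is the count in the statement.

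Conversely, let $k(T_g)\in\mK$, and suppose that $\|k(\hat T_g(\xi_n))a_n\|\ge\delta$ with $\|a_n\|=1$ and $|\xi_n|\to\infty$. Put $\psi_n=e^{i\xi_nx}\rho(x)a_n(y)$, where $\|\rho\|=1$ and $\hat\rho$ is supported in a small interval around $0$. Uniform continuity gives $\|k(T_g)\psi_n\|\ge\delta/2$. But $\psi_n$ tends weakly to $0$ and is uniformly localized in $x$, while each $k(T_g)\one_j$ is compact. This is a contradiction. So $\|k(\hat T_g(\xi))\|\to0$, and it remains to choose $k=1$ near $E$.

(b) The function $g$ is a uniform limit of compactly supported step functions $g_n$. Theorems \ref{thm:jump} and \ref{thm:Sigma} prove the claim for each $g_n$. The half-jumps of $g_n$ converge uniformly to $h$, and $|h|$ exceeds any positive number at only finitely many points. Since $T_{g_n}\to T_g$ in norm, the spectra in $\mA/\mK$ converge in Hausdorff distance, and the index at $E\notin\Sigma$ is eventually constant.
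\end{proof}

\section{Examples}\label{sec:ex}

\paragraph{A curved equator.}
Let $f=1$ above and $f=-1$ below a simple curve running along a strip. Then $2\pi\sigma_I=1$ wherever the current is defined in the gap $(0,1)$. For a bounded graph with Lipschitz constant $\ell$, it is defined on $(0,2/(2+\ell^2))$. For a uniformly $C^1$ curve, it is defined on the whole gap.

\paragraph{A jump of variable size.}
For $f=y+(2+\sin x)\sgn y$, we have $\Sigma=[1,3]$. Thus $2\pi\sigma_I=1$ on $(0,1)$ and $2\pi\sigma_I=2$ on $(3,\infty)$. The current is not defined in between.

\paragraph{A discontinuity without anomaly.}
Let $f=y+\kappa(y)\sin\log\big|\log|y|\big|$, with $\kappa=1$ near $0$ and supported in $(-\frac12,\frac12)$. This profile has no one-sided limits at $0$, but it lies in $\VMO$. The BEC holds at every positive frequency.

\paragraph{Merging jumps.}
Let $f=y+\sgn(y-s(x))+\sgn(y+s(x))$, where $s$ is smooth, equal to $1$ for $x<0$ and to $0$ for $x>1$. The profile on the left has anomaly $-2$ on $(0,1)$ and $0$ on $(1,\infty)$. The profile on the right has anomaly $-1$ on $(0,2)$ and $0$ on $(2,\infty)$. Theorem \ref{thm:main}(c) forces $(0,2]\subset\Sigma$, while Theorem \ref{thm:BEC} gives $2\pi\sigma_I=2$ above $2$. The junction therefore makes singular every frequency at which the two cross-sections disagree.

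{\small
\begin{thebibliography}{99}
\bibitem{Ahl} L.~V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, Pacific J. Math. 2 (1952).
\bibitem{At} M.~F. Atiyah, Bott periodicity and the index of elliptic operators, Quart. J. Math. 19 (1968).
\bibitem{ASS} J. Avron, R. Seiler and B. Simon, The index of a pair of projections, J. Funct. Anal. 120 (1994).
\bibitem{B22} G. Bal, Topological invariants for interface modes, Comm. Partial Differential Equations 47 (2022).
\bibitem{B26} G. Bal, Interface currents of magnetized differential systems: quantization and bulk-interface correspondence, arXiv:2611.29719.
\bibitem{BY} G. Bal and J. Yu, Topological equatorial waves and violation (or not) of the bulk edge correspondence, arXiv:2404.13485.
\bibitem{BS} S. Bergman and M. Schiffer, Kernel functions and conformal mapping, Compositio Math. 8 (1951).
\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, Compensated compactness and Hardy spaces, J. Math. Pures Appl. 72 (1993).
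\bibitem{DMV} P. Delplace, J.~B. Marston and A. Venaille, Topological origin of equatorial waves, Science 358 (2017).
\bibitem{DZ} A. Drouot and X. Zhu, The bulk-edge correspondence for curved interfaces, arXiv:2408.07950.
\bibitem{FB} M. Frazier and G. Bal, Effects of interface regularity on the bulk-edge correspondence in continuum photonic systems, arXiv:2605.02100.
\bibitem{Gal} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{GK} I. Gohberg and M.~G. Krein, Systems of integral equations on a half line with kernels depending on the difference of arguments, Amer. Math. Soc. Transl. (2) 14 (1960).
\bibitem{GJT} G.~M. Graf, H. Jud and C. Tauber, Topology in shallow-water waves: a violation of bulk-edge correspondence, Comm. Math. Phys. 383 (2021).
\bibitem{Hal} P.~R. Halmos, Two subspaces, Trans. Amer. Math. Soc. 144 (1969).
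\bibitem{KSB} J. Kellendonk and H. Schulz-Baldes, Quantization of edge currents for continuous magnetic operators, J. Funct. Anal. 209 (2004).
\bibitem{KS} J. Kellendonk and T. Stoiber, The role of self-adjoint extensions in the bulk-edge correspondence, arXiv:2510.01368.
\bibitem{LT} M. Ludewig and G.~C. Thiang, Cobordism invariance of topological edge-following states, Adv. Theor. Math. Phys. 26 (2022).
\bibitem{Mat} T. Matsuno, Quasi-geostrophic motions in the equatorial area, J. Meteor. Soc. Japan 44 (1966).
\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky, Form boundedness of the general second-order differential operator, Comm. Pure Appl. Math. 59 (2006).
\bibitem{RLL} M. R{\o}rdam, F. Larsen and N. Laustsen, \emph{An Introduction to $K$-Theory for $C^*$-Algebras}, Cambridge University Press, 2000.
\bibitem{RT} S. Rossi and A. Tarantola, Topology of 2D Dirac operators with variable mass and an application to shallow-water waves, arXiv:2307.07548.
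\bibitem{Sar} D. Sarason, Functions of vanishing mean oscillation, Trans. Amer. Math. Soc. 207 (1975).
\bibitem{Uch} A. Uchiyama, On the compactness of operators of Hankel type, T\^ohoku Math. J. 30 (1978).
\end{thebibliography}
}

\end{document}
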